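\documentclass[aps,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\arsinh}{\operatorname{arsinh}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\tr}{\mathfrak{t}}

\begin{document}

\title{The radiation pressure of phonons on a kink in the absence of a Peierls--Nabarro potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically the force that phonons of small amplitude $A$ exert on the kink of Speight's discrete $\phi^4$ model, which has no Peierls--Nabarro potential. The force is calculated at order $A^2$ and averaged over a lattice cell. For all lattice spacings $1<h\le3/2$ and all frequencies in the middle half of the phonon band, we prove that the kink reflects more than two thirds of the incident power and is pulled toward the source. As $h\to1$ from either side, the force equals $-A^2|1-h^{-2}|\,\theta\sin\theta$ with relative error $O((h-1)^2)$, where $\theta/h$ is the wave number measured from the top of the band. This law has a maximum inside the band, although it involves no resonance. For small $h$ we obtain the reflection coefficient and the force in closed form near both band edges. Short waves pull the kink, but long waves push it. The radiation pressure therefore changes sign inside the band, contrary to a conclusion recently drawn from simulations.
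\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Kinks of the Klein--Gordon equation model domain walls, dislocations and transition fronts in mechanical chains, and small-amplitude waves (phonons) offer a way to move them from a distance. The continuum $\phi^4$ kink is reflectionless. A wave of amplitude $A$ exerts no mean force on it at order $A^2$, and attracts it at order $A^4$ \cite{Rom,FLR}. Discreteness can restore reflection, as has been found for narrow magnetic domain walls \cite{YanBauer}, but it usually also pins the kink in the Peierls--Nabarro potential (PNP). The discretizations of Speight and Ward \cite{SW,Speight} remove the PNP. In the $\phi^4$ case the phonon band becomes flat at the lattice spacing $h=1$ and is inverted for $h>1$, where the kink has oscillating tails \cite{Askari}.

Phonon scattering in such lattices has been simulated for an asymmetric kink \cite{Phi6} and, recently, for the $\phi^4$ kink by Saadatmand, Piloyan, Amundsen and Moradi Marjaneh \cite{SPAM}. For $h>1$ they found strong reflection and motion toward the source, which was fastest near the middle of the band. They attributed this maximum to an extremum of the group velocity combined with a Doppler-shifted resonance with an internal mode. For $h<1$ they saw reflection and attraction only near the upper band edge, and they concluded that the kink is never repelled. To our knowledge, neither the sign nor the size of the force has been derived for this model.

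The force on a scatterer is known to be a derivative of its scattering matrix \cite{Bode,Ambichl}. The work done in a cycle is a geometric quantity \cite{Kuang}, closely related to the charge transported by an adiabatic pump, and it is quantized for ideal pumps \cite{Avron,Motors}. These general relations do not fix the direction of the force on a lattice kink, since its shape changes as it crosses a cell and momentum is not conserved.

In the present study we determine how far the reflection phase winds while the kink crosses one cell, and we bound the error caused by transmission. This proves the attraction on an explicit range of parameters, which includes the spacings $h=1.25$ and $h=1.5$ of Ref.~\cite{SPAM}. It also gives the size and frequency dependence of the force near $h=1$. A separate expansion for small $h$ shows that repulsion does occur. No simulations are used.

The paper is arranged as follows. Section~\ref{sec:model} introduces the lattice and its phonons. In Sec.~\ref{sec:scat} the force is related to the winding of the reflection phase. The main results are obtained in Sec.~\ref{sec:force}, and Sec.~\ref{sec:concl} concludes. The estimates are derived in three appendices.

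\section{The model}\label{sec:model}

The Hamiltonian is \cite{Speight}
\begin{equation}
\mathcal H=\frac h2\sum_n\left(\dot\phi_n^2+u_n^2\right),\qquad
u_n=\frac{\phi_n-\phi_{n-1}}{h}-1+\frac{\phi_{n-1}^2+\phi_{n-1}\phi_n+\phi_n^2}{3}.
\end{equation}
Static kinks satisfy $u_n=0$. With $\kappa=1/h$, the upper root of this equation is $\phi_n=f(\phi_{n-1})$, where
\begin{equation}
f(\phi)=\frac{3a(\phi)-3\kappa-\phi}{2},\qquad a(\phi)=\sqrt{\kappa^2+2\kappa\phi+\frac{4-\phi^2}{3}} .
\end{equation}
The number $\xi=\sqrt{9\kappa^2+3}-3\kappa$ satisfies $f(-\xi)=\xi$. Each $\phi_0\in[-\xi,\xi]$ defines a kink by iteration,
\begin{equation}
\phi_{\pm n}=\pm f^n(\pm\phi_0),\qquad n\ge0 .
\end{equation}
We label it by $X=-\phi_0/(2\xi)$. As $X$ increases from $-1/2$ to $1/2$, the kink moves one cell to the right, from one inter-site position to the next. Changing the sign of $X$ gives the mirror kink $-\phi_{-n}$. The vacua are approached exponentially, and for $h<1$ the profile is monotonic.

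Small oscillations about the kink obey $\ddot\epsilon=-H\epsilon$, with
\begin{gather}
(H\epsilon)_n=(4\kappa^2-w_n-c_n-c_{n+1})\epsilon_n-c_n\epsilon_{n-1}-c_{n+1}\epsilon_{n+1},\label{eq:H}\\
w_n=\frac23(1-\phi_n^2),\qquad c_n=\kappa^2+\frac{1-(\phi_{n-1}+\phi_n)^2}{3}.
\end{gather}
Substituting $\epsilon_n=\re(\psi_ne^{-i\omega t})$, $\psi_n=(-1)^ny_n$ and $\nu=\omega^2-4\kappa^2$, we obtain
\begin{equation}
c_n(y_n-y_{n-1})+c_{n+1}(y_n-y_{n+1})+(w_n+\nu)y_n=0 .\label{eq:y}
\end{equation}
In the vacuum $w_n=0$ and $c_n=-J$, where $J=1-\kappa^2$. We write the phonon band as
\begin{equation}
\omega^2=\omega_{\max}^2-4|J|\sin^2\frac\theta2,\qquad \omega_{\max}=\max(2,2\kappa),\qquad 0<\theta<\pi .
\end{equation}
In terms of the usual wave number $q\in(0,\pi/h)$, we have $\theta=qh$ for $h>1$ and $\theta=\pi-qh$ for $h<1$. Let $\sigma=-1$ in the first case and $\sigma=1$ in the second. A wave that brings energy from the left has the form
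\begin{equation}
y_n\simeq\sigma^n\left(e^{-i\theta n}+re^{i\theta n}\right)\quad(n\to-\infty),\qquad
y_n\simeq\sigma^n\,\tr\,e^{-i\theta n}\quad(n\to+\infty).\label{eq:asym}
\end{equation}
The reflection and transmission coefficients are $R=|r|^2$ and $T=|\tr|^2=1-R$. We put $g=|J|\sin\theta$, so that a wave of amplitude $A$ carries the power $P=h\omega A^2g/2$. Standard properties of Jost solutions for exponentially decaying perturbations \cite{Teschl} are used throughout.

\section{Phonon-kink scattering}\label{sec:scat}

We define the radiation force at second order in the amplitude, as in Ref.~\cite{FLR}. Expand the field as $\phi_n+A\epsilon_n+O(A^2)$. The equation of motion is a smooth differential equation on bounded sequences, so this expansion is valid on bounded time intervals. Project it on the zero mode $\partial_X\phi$, and let a prime denote $\partial_X$ in this section. The generalized force conjugate to $X$ is then $-hA^2\langle\epsilon,H'\epsilon\rangle/2+O(A^3)$. We average the leading term over time, integrate it over the cell, and divide the resulting work by $h$. This gives the mean force
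\begin{equation}
\bar F=\frac{A^2g}{2}\,I=\frac{P}{\omega h}\,I,\qquad I=\int_{-1/2}^{1/2}Q\,dX,\label{eq:F}
\end{equation}
where
\begin{equation}
Q=-\frac{\langle\psi,H'\psi\rangle}{2g}=\frac1{2g}\sum_n\left(c_n'|y_n-y_{n-1}|^2+w_n'|y_n|^2\right).\label{eq:Q}
\end{equation}
The value of $\bar F$ does not depend on how the cell is parametrized. A negative value means attraction toward the source.

Now multiply $(H-\omega^2)\psi'=-H'\psi$ by $\bar\psi$ and sum over the lattice. Only the Wronskians at the two ends survive, and Eq.~\eqref{eq:asym} gives $\langle\psi,H'\psi\rangle=2ig(\bar rr'+\bar\tr\tr')$. Hence
\begin{equation}
Q=\im(\bar rr'+\bar\tr\tr'),\label{eq:WS}
\end{equation}
which is the known relation of Refs.~\cite{Bode,Ambichl} for our lattice. Mirror symmetry and reciprocity make $\tr$ even in $X$. Therefore, if $r\ne0$ on the cell and $\alpha=\arg r$,
\begin{equation}
I=\int R\,\alpha'\,dX,\qquad \int\frac QR\,dX=\int\alpha'\,dX .\label{eq:two}
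\end{equation}

To find the change of $\alpha$ we regard Eq.~\eqref{eq:y} as an electrical ladder. Let $\chi_n\simeq\sigma^ne^{-i\theta n}$ be the solution that is outgoing on the right. Its admittances $G_n=c_n(\chi_{n-1}-\chi_n)/\chi_n$ and $Y_n=c_n(\chi_{n-1}-\chi_n)/\chi_{n-1}$ obey
\begin{equation}
G_n=w_n+\nu+Y_{n+1},\qquad Y_n=\frac{c_nG_n}{c_n+G_n},\qquad \frac{\chi_n}{\chi_{n-1}}=\frac{c_n}{c_n+G_n}.\label{eq:ric}
\end{equation}
They satisfy $G_n\to G_\infty=J+|J|e^{i\theta}$, and conservation of the Wronskian gives $\im G_n=g/|\chi_n|^2$. We shall often use the following consequence of Eq.~\eqref{eq:ric}:
\begin{equation}
c_n\ge0,\ \re G_n\ge0\quad\Longrightarrow\quad \re Y_n\ge0,\quad \im Y_n\le\im G_n,\quad |\chi_n|,\,|\chi_n-\chi_{n-1}|\le|\chi_{n-1}| .\label{eq:passive}
\end{equation}

Let $Y_R=Y_1$, let $Y_L$ be the same quantity for the mirror kink, and put $\gamma_{L,R}=\im Y_{L,R}$. Define $Z=w_0+\nu+Y_L+Y_R$ and $\tilde Z=Z-2i\gamma_L$. Matching the solutions at $n=0$ gives
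\begin{equation}
r=-e^{-2i\beta}\frac{\tilde Z}{Z},\qquad \frac TR=\frac{4\gamma_L\gamma_R}{|\tilde Z|^2},\qquad \frac{|y_0|^2}{2g}=\frac{2\gamma_L}{|Z|^2}.\label{eq:match}
\end{equation}
Here $\beta=\sum_{n\ge1}[\arg(c_n+G_n)-\theta]$ is evaluated for the mirror kink. At the isolated positions where some $c_n$ vanishes, these formulas hold by continuity.

Suppose that the following conditions are met:
\begin{enumerate}
\item[(i)] $\re Z>0$ for all $X$;
\item[(ii)] each $c_n+G_n$ with $n\ge1$ has a positive real part or a positive imaginary part;
\item[(iii)] the number $z=c_1+G_1$ at $X=1/2$ has a positive real part.
\end{enumerate}
Then $r\neq0$, and the principal arguments in Eq.~\eqref{eq:match} are continuous in $X$. Let $c=\kappa^2+1/3$ be the value of the central bond of the inter-site kink. At both ends of the cell $Z=z-c^2/z$. The value of $\tilde Z$ is $z(1-c^2/|z|^2)$ at $X=-1/2$ and its complex conjugate at $X=1/2$, and the real factor is positive by (i) and (iii). Thus $\arg(\tilde Z/Z)$ changes by $-2\arg z$. Meanwhile the sum $\beta$ is shifted by one site and loses its first term, $\arg z-\theta$. Adding the two changes, we find the exact result
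\begin{equation}
\int_{-1/2}^{1/2}\alpha'\,dX=2(\arg z-\theta)-2\arg z=-2\theta .\label{eq:wind}
\end{equation}
Periodicity alone would fix this number only modulo $2\pi$, and would leave its sign open.

Finally, let $Q_\pm$ be the positive and negative parts of $Q$, and define
\begin{equation}
\tau=\max_X\frac TR,\qquad B=\int Q_+\,dX .
\end{equation}
Since $1\le1/R\le1+\tau$, Eqs.~\eqref{eq:two} and \eqref{eq:wind} give $B-(1+\tau)\int Q_-dX\le-2\theta\le(1+\tau)B-\int Q_-dX$. Substituting $\int Q_-dX=B-I$, we obtain
\begin{equation}
-2\theta-\tau B\;\le\;I\;\le\;\frac{-2\theta+\tau B}{1+\tau}.\label{eq:key}
\end{equation}
The kink is therefore attracted whenever (i)--(iii) hold and $\tau B<2\theta$.

\section{Direction and frequency dependence of the force}\label{sec:force}

\subsection{Strong discreteness}

\noindent\textbf{Result 1.} \textit{Let $1<h\le3/2$ and $\pi/3\le\theta\le2\pi/3$, that is, $1+3/h^2\le\omega^2\le3+1/h^2$. Then $R>2/3$ at every position of the kink, and $\bar F<0$.}

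\medskip
This interval is the middle half of the band in $\omega^2$. It contains the frequency $2/\sqrt h$ singled out in Ref.~\cite{SPAM}. To derive the result, introduce
\begin{equation}
\lambda=\frac{h-1}{h+1},\quad \mu=2+2\cos\theta,\quad b=\cot\frac\theta2,\quad
\bar\gamma=\frac{4\sqrt3}{27}\sin\frac\theta2,\quad d=\frac{\lambda(0.9+0.72\mu)}{\sin\theta},\label{eq:defs}
\end{equation}
and
\begin{equation}
\begin{aligned}
&m=0.435+2b\bar\gamma,&&\eta=\frac{e^d}{1.74\,b}&&\text{for }h\le4/3,\\
&m=0.388+\frac{7\mu}{16},&&\eta=\frac{2e^d\bar\gamma}{(m-0.23)^2+e^{2d}\bar\gamma^2}&&\text{for }h>4/3 .
\end{aligned}\label{eq:meta}
\end{equation}
Appendix~\ref{app:A} shows that, if $\sinh d\le b$, conditions (i)--(iii) hold and
\begin{equation}
\arsinh\frac1{\sqrt\tau}\ge\arsinh\frac{m+2b\bar\gamma}{2\bar\gamma}-d,\qquad
B\le\eta\left(2-J+2Je^{2d}\right)+\frac52\,de^d .\label{eq:bounds}
\end{equation}

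We divide the parameter range into the five rectangles of Table~\ref{tab}. In each one the worst case is obtained by taking $\lambda$ and $J$ at the largest $h$, the quantity $d$ at the smallest $\theta$, and $b$, $\mu$, $\bar\gamma$ at the largest $\theta$. Every row satisfies $\sinh d<b$, $\tau<1/2$ and $\tau B<2\theta$. Result 1 follows from Eq.~\eqref{eq:key}.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
$h$&$\theta$&$d\le$&$\tau\le$&$\eta\le$&$B\le$&$\tau B\le$&$2\theta\ge$\\
\hline
$(1,4/3]$&$[\pi/3,\pi/2]$&0.505&0.30&0.96&6.0&1.80&2.09\\
$(1,4/3]$&$[\pi/2,2\pi/3]$&0.335&0.48&1.40&5.8&2.79&3.14\\
$(4/3,3/2]$&$[\pi/3,\pi/2]$&0.707&0.23&0.62&7.4&1.71&2.09\\
$(4/3,3/2]$&$[\pi/2,7\pi/12]$&0.468&0.25&0.87&5.6&1.40&3.14\\
$(4/3,3/2]$&$[7\pi/12,2\pi/3]$&0.408&0.43&1.44&7.3&3.14&3.66\\
\hline
\end{tabular}
\caption{Values of the closed-form bounds \eqref{eq:defs}--\eqref{eq:bounds}, rounded in the unfavorable direction. The bounds are not sharp.}\label{tab}
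\end{table}

\subsection{The flat band and the maximum of the force}

\noindent\textbf{Result 2.} \textit{As $h\to1$ from either side, $T=O((h-1)^2)$ at every position of the kink, and}
\begin{equation}
\bar F=-A^2|J|\,\theta\sin\theta\,\left[1+O((h-1)^2)\right].\label{eq:law}
\end{equation}
\textit{Both estimates are uniform for $\theta$ in any closed subinterval of $(0,\pi)$.}

\medskip
For $h\to1^+$ we have $d=O(\lambda)$, so Appendix~\ref{app:A} applies at all such $\theta$. It gives $\re Z\ge0.435$ and $\gamma_{L,R}\le e^dg$. Hence $\tau=O(\lambda^2)$ by Eq.~\eqref{eq:match}, and $B=O(1)$ by Eq.~\eqref{eq:bounds}. Appendix~\ref{app:B} gives the same orders for $h\to1^-$. In both cases Eq.~\eqref{eq:key} yields $I=-2\theta+O((h-1)^2)$, which is Eq.~\eqref{eq:law}.

The leading term is $-(2\theta/h)P/\omega$. It is the force on a perfect mirror, with the wave number counted from the top of the band. For $h>1$ this is the familiar attraction by a wave in a left-handed medium \cite{Veselago}. For $h<1$ it is an Umklapp process, with transfer $2q-2\pi/h$. The direction of the force is thus the same on both sides of the band inversion.

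The function $\theta\sin\theta$ has a single maximum, at the root $\theta_*\approx2.029$ of $\tan\theta=-\theta$. On any fixed closed subinterval of $(0,\pi)$ containing $\theta_*$, the point of strongest attraction at fixed $A$ therefore tends to $\theta_*$ as $h\to1$. To leading order,
\begin{equation}
\omega_*^2\approx\omega_{\max}^2-2.88\,|J|,\qquad \bar F_*\approx-1.82\,A^2|J| .
\end{equation}
No internal mode enters this formula. The maximum arises because the phonon flux is proportional to $\sin\theta$ and the transfer per phonon is proportional to $\theta$. It also differs from the extremum of the group velocity, which tends to $\theta=\pi/2$.

\subsection{Weak discreteness}

\noindent\textbf{Result 3.} \textit{(a) For every fixed $0<h<1$, we have $\bar F=-A^2|J|\theta\sin\theta\,[1+O(\theta^2)]<0$ as $\theta\to0$.}

\textit{(b) Let $h\to0$ with $p=\theta/h>0$ fixed. Up to relative errors $O(h^2)$,}
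\begin{equation}
R=\frac{\cosh^2(\pi\sqrt{5/12})}{\sinh^2\pi p+\cosh^2(\pi\sqrt{5/12})},\qquad \bar F=-A^2p^2R<0 .\label{eq:top}
\end{equation}

\textit{(c) Let $h\to0$ with $q=(\pi-\theta)/h>0$ fixed. Up to relative errors $O(h^2)$,}
\begin{equation}
R=\left[\frac{7\pi h^2(q^2+4)}{45\sinh\pi q}\right]^2,\qquad \bar F=+A^2q^2R>0 .\label{eq:bottom}
\end{equation}
\textit{In particular, $\bar F$ changes sign inside the band for all sufficiently small $h$.}

\medskip
For part (a), note that at $\theta=0$ we have $\nu=0$, $c_n>0$ and $w_n>0$. The Jost solution is then positive, with $c_n(\chi_{n-1}-\chi_n)=\sum_{k\ge n}w_k\chi_k$. All $G_n$ are positive, $Z\ge w_0$ and $r=-1$. These quantities are smooth in $(\theta,X)$ up to $\theta=0$. Conditions (i)--(iii) therefore hold for small $\theta$, with $T=O(\theta^2)$ and $\alpha'=O(\theta)$. Equations~\eqref{eq:two} and \eqref{eq:wind} give $I=-2\theta+O(\theta^3)$. Parts (b) and (c) are derived in Appendix~\ref{app:C}.

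Parts (a) and (b) account for the narrow window of reflection and attraction seen in Ref.~\cite{SPAM}. Near the upper edge the kink acts as the barrier $\frac23\sech^2x$, and this barrier survives as $h\to0$. Part (c) shows that the kink can be repelled. The repulsion is of order $A^2h^4$, so we expect it to be visible only for $A\ll h^2$, where it is not masked by the attraction of order $A^4$ \cite{FLR}.

\section{Conclusions}\label{sec:concl}

We have derived the leading radiation force on the PNP-free $\phi^4$ kink. When the kink reflects strongly, the force is controlled by the winding of the reflection phase, which equals $-2\theta$ per cell. This proves the negative pressure for $1<h\le3/2$ in the middle half of the band and gives the law \eqref{eq:law} on both sides of $h=1$. It also shows that a maximum inside the band does not require a resonance. On fine lattices the pressure is negative at the top of the band and positive for long waves.

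Our results concern the cell-averaged force of order $A^2$ on a kink at rest. They do not give the velocity reached after long irradiation at finite amplitude, where the Doppler effects discussed in Ref.~\cite{SPAM} may matter. The sign for $3/2<h\le2$, and outside the frequency ranges stated above, is not settled here. It would also be interesting to locate the reversal frequency for small $h$.

\appendix

\section{Estimates for $1<h\le3/2$}\label{app:A}

Here $0<J\le5/9$, $\lambda\le1/5$, $\nu=\mu J=2bg$ and $G_\infty=\nu/2+ig$. We assume $\sinh d\le b$. For $h>4/3$ we also assume $\pi/3\le\theta\le2\pi/3$, so that $\mu\ge1$. We describe the right half of the kink; the left half is the right half of the mirror kink.

\subsection*{A.1. The profile}

The map $f$ is concave, with $f'=(3\kappa-\phi-a)/(2a)>-1$. The bonds are $c_n=c(\phi_{n-1})$, where
\begin{equation}
c(\phi)=\kappa^2+\tfrac13\left[1-(\phi+f(\phi))^2\right]=a^2f'(\phi).
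\end{equation}
This function decreases for $\phi\ge-\xi$, and $c(-\xi)=4/3-J$, $c(1)=-J$. We have $f(3\kappa-2)=f(1)=1$. The maximum $1+\Delta$ of $f$ lies at $\phi_*=3\kappa-\sqrt{1+3\kappa^2}$, and
\begin{equation}
\Delta=\frac{3(1-\kappa)^2}{2\sqrt{1+3\kappa^2}+3\kappa+1}\le\frac{\lambda J}{2}\le\frac1{18}.
\end{equation}
On $|\phi-1|\le\Delta$ we have $\phi>\phi_*$ and $a\le1+\kappa+1/54$, which give $-2/9\le f'<0$.

The sequence $\phi_n$ thus increases until the first index $M\ge1$ with $\phi_M\ge1$. We have $\phi_{M-1}\ge3\kappa-2\ge0$ and $c_M>-J$, while $c_n\ge c(3\kappa-2)\ge4J/5$ for $1\le n<M$. From $M$ on, $\delta_n=1-\phi_n$ alternates in sign, with $|\delta_M|\le\Delta$ and $|\delta_{n+1}|\le\frac29|\delta_n|$.

Put $e_n=c_n+J=[4-(\phi_{n-1}+\phi_n)^2]/3$. The sum of $|\delta_{n-1}+\delta_n|$ over $n>M$ telescopes to $|\delta_M|$, and we obtain
\begin{equation}
\sum_{n\ge M}|w_n|\le0.9\lambda J,\qquad \sum_{n>M}|e_n|\le0.676\lambda J,\qquad |c_n|\ge0.97J\quad(n>M).\label{eq:sums}
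\end{equation}
Note that $0.676/0.97^2<0.72$. Also $w_0\ge\frac23(1-\xi^2)$, which exceeds $0.435$ for $h\le4/3$ and $0.388$ for $h\le3/2$.

\subsection*{A.2. The tail}

Each step of Eq.~\eqref{eq:ric} is an isometry of the hyperbolic upper half-plane, a standard tool for such recursions \cite{FHS}. The step from $n+1$ to $n$ moves $G_\infty$ by at most
\begin{equation}
\frac{|w_n|}{g}+\frac{|c_{n+1}^{-1}+J^{-1}|}{|\im G_\infty^{-1}|},\qquad |\im G_\infty^{-1}|=\frac{\sin\theta}{\mu J}.\label{eq:step}
\end{equation}
By the triangle inequality and Eq.~\eqref{eq:sums}, every $G_n$ with $n\ge M$ lies within distance $d$ of $G_\infty$.

Define reference admittances $G_n^0$ and $Y_n^0$ for $n\le M$ by starting Eq.~\eqref{eq:ric} from $G_M^0=G_\infty$. The true admittances lie within distance $d$ of these. Any two points $G$, $G^0$ within distance $d$ satisfy
\begin{equation}
e^{-d}\le\frac{\im G}{\im G^0}\le e^d,\qquad |\re G-\re G^0|\le\im G^0\,\sinh d .\label{eq:ball}
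\end{equation}
The same holds after any real M\"obius map of the half-plane. Applying this to $G_n$ and to $-1/G_n$ gives
\begin{equation}
|\chi_n|^2\le e^d\quad(n\ge M),\qquad |\chi_n-\chi_{n-1}|^2\le\frac{e^d\mu J^2}{c_n^2}\quad(n>M).\label{eq:jost}
\end{equation}

\subsection*{A.3. The core}

We claim that
\begin{equation}
\re G_n^0\ge\nu/2,\qquad 0\le\im G_n^0\le g\qquad(1\le n\le M).\label{eq:quad}
\end{equation}
By Eq.~\eqref{eq:passive}, this property passes through every nonnegative bond. It remains to treat the case $c_M=-CJ$ with $0<C<1$. With $D=C^2+\mu(1-C)$,
\begin{equation}
Y_M^0=-\frac{\nu C(1-C/2)}{D}+i\,\frac{gC^2}{D}.\label{eq:Yneg}
\end{equation}
The imaginary part is at most $g$. Since $e_M=J(1-C)$, the real part obeys
\begin{equation}
\frac\nu2+\frac{e_M}{2}+\re Y_M^0=\frac{J(1-C)}{2D}\left[(\mu-C)^2+\mu(1-C)\right]\ge0 .
\end{equation}
Moreover $\phi_M\ge1$ and $\phi_{M-1}\ge0$ imply $e_M\le1-\phi_{M-1}^2$, so $w_{M-1}\ge e_M/2$. This proves the claim.

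Equations~\eqref{eq:ball} and \eqref{eq:quad} give $\re G_n\ge g(b-\sinh d)\ge0$ for $1\le n\le M$. Conditions (ii) and (iii) follow.

\subsection*{A.4. Transmission}

Write $\gamma^0=\im Y_1^0$, and first let $c_1\ge0$. Then $\arg Y_1^0\le\arg G_1^0\le\theta/2$, so $\re Y_1^0\ge b\gamma^0$. Also
\begin{equation}
\gamma^0=\frac{c_1^2\im G_1^0}{|c_1+G_1^0|^2}\le\frac{gc_1^2}{c_1^2+\nu(c_1+J)} .
\end{equation}
This is an equality if $M=1$. If $M>1$ it follows from Eq.~\eqref{eq:quad}, because $g\le4J/5+\nu/2\le c_1+\nu/2$. The right-hand side increases with $c_1\le4/3-J$. The inequality of arithmetic and geometric means then gives
\begin{equation}
\gamma^0\le\frac{\sqrt3}{4}\sqrt J\left(\frac43-J\right)\sin\frac\theta2\le\bar\gamma,\qquad\text{and also}\qquad \gamma^0\le g .
\end{equation}

Suppose that both bonds at site $0$ are nonnegative. Then $\re Z\ge w_0+\nu$. For the reference admittances, with $\gamma_*=\min(g,\bar\gamma)$,
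\begin{equation}
\sqrt{\frac{T^0}{R^0}}\le\frac{2\gamma_*}{w_0+\nu+2b\gamma_*}\le\frac{2\bar\gamma}{m+2b\bar\gamma}.\label{eq:tau0}
\end{equation}
The last step uses $\nu\ge2b\gamma_*$ for $h\le4/3$, and $\nu\ge7\mu/16$ for $h>4/3$.

Otherwise exactly one of the two bonds is negative, and $M=1$ on that side. This needs $\xi>\phi_*$, hence $h>4/3$. From $\xi+1+\Delta<1.702$ we get $C\le0.34$. Equation~\eqref{eq:Yneg} gives, on that side,
\begin{equation}
\re Y_1^0\ge-0.43J,\qquad \gamma^0\le0.1752\,g/\mu\le0.38\bar\gamma,
\end{equation}
and Eq.~\eqref{eq:ball} gives $\re Y_1\ge-0.52J$. Therefore $\re Z\ge m-0.23$, and
\begin{equation}
\frac{T^0}{R^0}\le\frac{4(0.38)\bar\gamma^2}{(m-0.19+b\bar\gamma)^2}.
\end{equation}
Since $m>0.82$ and $b\bar\gamma<0.23$, we have $m-0.19+b\bar\gamma\ge\frac23(m+2b\bar\gamma)$. So the final bound in Eq.~\eqref{eq:tau0} holds here too. Condition (i) holds in both cases.

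By Eq.~\eqref{eq:match}, the hyperbolic distance between $w_0+\nu+Y_R$ and $-\bar Y_L$ is $2\arsinh\sqrt{R/T}$. Each of these points is within $d$ of its reference value, which proves the first bound in Eq.~\eqref{eq:bounds}.

We also have $|y_0|^2/(2g)\le\eta$. For $h\le4/3$ this follows from $2\gamma_L/|Z|^2\le2e^dg/(0.435+2bg)^2\le e^d/(1.74b)$. For $h>4/3$ it follows from $|Z|^2\ge(m-0.23)^2+\gamma_L^2$ and $\gamma_L\le e^d\bar\gamma\le m-0.23$.

\subsection*{A.5. The positive part of $Q$}

We bound $B$ by integrating all positive terms of Eq.~\eqref{eq:Q}. As $\phi_0$ runs from $-\xi$ to $\xi$, the paths of $\phi_0,\phi_1,\dots$ join into a single curve. Its \emph{core} rises monotonically from $-\xi$ to $1$. Its \emph{tail} is monotonic between the successive values $1,\ 1+\Delta,\ f(1+\Delta),\ f^2(1+\Delta),\dots$. When $X$ increases, the left half of the kink runs forward along this curve and the right half runs backward. We count site $0$ with the right half.

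In the left core $w_n'$ and $c_n'$ are nonpositive, so it contributes nothing. In the right core, the total increase of the $w_n$ is $2/3$, and that of the nonnegative $c_n$ is $4/3-J$. By Eq.~\eqref{eq:passive}, the corresponding amplitudes are at most $|y_0|$. For a negative bond $c_M=-CJ$, apply Eq.~\eqref{eq:ball} to $-1/G_M$ and to $-1/(c_M+G_M)$:
\begin{equation}
\frac{|y_M-y_{M-1}|^2}{|y_{M-1}|^2}=\frac{|G_M|^2}{|c_M+G_M|^2}\le\frac{e^{2d}\mu}{D}\le\frac{4e^{2d}}{(2-C)^2}.
\end{equation}
Its integral against $J\,dC$ over $0<C<1$ is at most $2Je^{2d}$. The right core thus contributes at most $\eta(2-J+2Je^{2d})$.

Along the tail, $w$ and $e$ alternate in sign at the turning points. Their total increase and total decrease are therefore each bounded by the sums \eqref{eq:sums} for the orbit with $\phi_M=1+\Delta$. The squared amplitudes are bounded by Eq.~\eqref{eq:jost}, multiplied by $(1+|r|)^2\le4$ on the left and by $T\le1$ on the right. The two tails contribute at most
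\begin{equation}
\frac{5e^d(0.9+0.72\mu)\lambda J}{2g}=\frac52\,de^d .
\end{equation}
This proves the second bound in Eq.~\eqref{eq:bounds}.

\section{The limit $h\to1^-$}\label{app:B}

Let $j=\kappa^2-1\to0^+$, with $\theta$ in a closed subinterval of $(0,\pi)$. Now $c_n\ge j$, $\im G_n>0$ and $\nu=O(j)$. For $\delta_n=1-\phi_n>0$, the equation $u_{n+1}=0$ reads
\begin{equation}
\delta_{n+1}=\delta_n\,\frac{\kappa-1+\delta_n/3}{1+\kappa-(\delta_n+\delta_{n+1})/3},\qquad\text{so}\qquad
\frac{\delta_n^2}{3(1+\kappa)}\le\delta_{n+1}\le\delta_n(j+\delta_n).
\end{equation}
Let $M$ be the first index with $\delta_M\le j^{3/2}$; it is large when $j$ is small. The tail sums are $O(j^{3/2})$. As in Eq.~\eqref{eq:step}, every $G_n$ with $n\ge M$ is then within distance $O(j^{1/2})$ of $G_\infty$. Hence $|Y_M|\le1/|\im G_M^{-1}|=O(j)$ and $G_{M-1}=w_{M-1}+O(j)$.

Since $\delta_{M-1}>j^{3/2}$, we have $\delta_{M-2}\ge j^{3/4}/2$. So $c_{M-1}$, and all $w_n$ with $0\le n\le M-2$, exceed a constant times $j^{3/4}$. It follows that $\re Y_{M-1}\ge-O(j)$, $\im Y_{M-1}=O(j)$ and $|\chi_{M-1}|\le2|\chi_{M-2}|$. By Eq.~\eqref{eq:passive}, $\re G_n>0$ and $\im G_n=O(j)$ for all $1\le n\le M-2$, uniformly in $n$.

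Thus $\re Z\ge w_0+\nu$ is bounded away from zero, and (i)--(iii) hold. Equation~\eqref{eq:match} gives $\tau=O(j^2)$ and $|y_0|^2=O(j^2)$. On the right, $|y_n|\le2|y_0|$ for $0\le n<M$, and $|y_n|^2=T|\chi_n|^2=O(j^2)$ for $n\ge M$. The kink is monotonic, so only the right half gives positive terms in Eq.~\eqref{eq:Q}, and the total variation of $w$ and $c$ there is bounded. Hence $B=O(1)$.

\section{Expansion in the lattice spacing}\label{app:C}

We treat discreteness as a perturbation, in the spirit of Refs.~\cite{FK,KPCP}. Primes now denote $d/dx$. Let $\varphi=\tanh x$ and $S=\sech^2x$.

\subsection*{C.1. Profile and error control}

Expanding $u_n=0$ about the midpoint of the bond gives $\phi'=(1-\phi^2)(1+h^2\phi^2/3)+O(h^4)$. Its solution is $\varphi+h^2\varphi_2+O(h^4)$, with $\varphi_2=S(x-\varphi)/3$. We parametrize the lattice kink by $x_0$, setting $\phi_0=(\varphi+h^2\varphi_2)(-x_0)$. Then
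\begin{equation}
\phi_n=(\varphi+h^2\varphi_2)(x)+O(h^4e^{-|x|}),\qquad x=nh-x_0,\label{eq:prof}
\end{equation}
and the same error bound holds for the $x_0$ derivative. Indeed, each step of $f$ commits an error $O(h^5(1+x^2)e^{-2|x|})$. Since $df/d\phi=1-2h\phi+O(h^2)$, an error made at $x_1$ is propagated outward with a factor $O(e^{-3|x-x_1|/2})$. The cell corresponds to an interval of $x_0$ of length $h+O(h^5)$.

Suppose that an approximate scattering state is asymptotic to exact lattice plane waves and has residual $O(h^ke^{-|x|/2})$. Apply variation of constants with respect to those plane waves. For fixed $p$ or $q$ the kernel is $O(h)$ per site, and the coefficients $w_n$ and $c_n+J$ are $O(e^{-|x|})$. The discrete Gronwall inequality then shows that the error in $r$ is $O(h^k)$. Differentiating the same equations gives the same bound for $\partial r/\partial x_0$. We use this with $k=2$ and $k=4$.

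\subsection*{C.2. The upper band edge}

For $\theta=ph$, divide Eq.~\eqref{eq:y} by $1-h^2$. Up to a residual of order $h^2$, it becomes
\begin{equation}
-y''+\tfrac23\sech^2x\;y=p^2y .
\end{equation}
The reflection coefficient of this barrier is the expression in Eq.~\eqref{eq:top} \cite{LL}. By Eq.~\eqref{eq:asym}, $r=r_pe^{-2ipx_0}+O(h^2)$ with $r_p$ independent of $x_0$. Equation~\eqref{eq:WS} gives $I=-2phR\,[1+O(h^2)]$. Since $g=(p/h)[1+O(h^2)]$, Eq.~\eqref{eq:F} gives the force in Eq.~\eqref{eq:top}.

\subsection*{C.3. Long waves}

For fixed $q$ we have $\omega^2=4+q^2+h^2E_2+O(h^4)$, with $E_2=-q^2-q^4/12$. Equations~\eqref{eq:H} and \eqref{eq:prof} give $H=H_0+h^2H_2+O(h^4)$ on smooth functions, where $H_0=-\partial^2+4-6S$ and
\begin{equation}
H_2=-\frac{\partial^4}{12}-\frac{\partial^2}{3}+\frac23\left(\varphi^2\partial^2+\partial^2\varphi^2\right)+\frac43\varphi\varphi''+12\varphi\varphi_2 .
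\end{equation}
The reflectionless state of $H_0$ is
\begin{equation}
\psi_0=e^{iqx}\,\frac{3\varphi^2-3iq\varphi-1-q^2}{(1+iq)(2+iq)} .
\end{equation}
Let $\psi_2$ be the outgoing solution of $(H_0-4-q^2)\psi_2=-(H_2-E_2)\psi_0$, whose right-hand side decays exponentially. Then $\psi_0+h^2\psi_2$ has a residual of order $h^4$, and
\begin{equation}
r=e^{2iqx_0}h^2\rho+O(h^4),\qquad \rho=\frac1{2iq}\int\psi_0(H_2-E_2)\psi_0\,dx .
\end{equation}

We evaluate the separate terms as Fourier transforms of tempered distributions at $2q\ne0$, so that integration by parts leaves no boundary terms. Use $\psi_0''=-(q^2+6S)\psi_0$ and the virial identity $\int12x\varphi S\psi_0^2\,dx=2\int(q^2+6S)\psi_0^2\,dx$. With $K_k=\int\psi_0^2S^k\,dx$, the result is
\begin{equation}
2iq\rho=\frac{2q^2}{3}K_0+\frac{q^2-26}{3}K_1+\frac{35}{3}K_2 .
\end{equation}
The transforms $s_k=\int e^{2iqx}S^k\,dx$, $k\ge1$, satisfy
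\begin{equation}
s_1=\frac{2\pi q}{\sinh\pi q},\quad s_{k+1}=\frac{2(k^2+q^2)}{k(2k+1)}s_k,\quad
\int e^{2iqx}\varphi S^kdx=\frac{iq}{k}s_k,\quad \int e^{2iqx}\varphi\,dx=\frac{is_1}{2q}.
\end{equation}
Expanding $\psi_0^2$ in powers of $S$, we find
\begin{equation}
K_0=0,\qquad K_1=\frac{s_1}{5}\,\frac{(1-iq)(2-iq)}{(1+iq)(2+iq)},\qquad K_2=\frac{10-2q^2}{21}K_1 .
\end{equation}
Hence $2iq\rho=-\frac79(q^2+4)K_1$, and $|\rho|=7\pi(q^2+4)/(45\sinh\pi q)$. Equation~\eqref{eq:WS} gives $I=2qh\cdot h^4|\rho|^2[1+O(h^2)]$. With $g=(q/h)[1+O(h^2)]$, this proves Eq.~\eqref{eq:bottom}.

As a check, first-order perturbation theory with the same $H_2$ leaves the zero mode at zero and shifts the shape mode to $\omega^2=3-41h^2/60$. This gives $\omega=1.730$ at $h=0.1$ and $\omega=1.720$ at $h=0.25$, the values listed in Table~I of Ref.~\cite{SPAM}.

\end{document}
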